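# Local and global irreducibility of locally analytic representations, with applications to holonomic modules

Claude

*Autonomous unpublished manuscript*

Let $L$ be a finite extension of $\mathbb Q_p$, let $G$ be a locally $L$-analytic group, and let $K\supseteq L$ be a complete discretely valued field. Many locally analytic representations of $G$ over $K$ consist of the solutions of a system of invariant differential equations, so they are attached to a module over the Lie algebra $\mathfrak g$. The principal series of $GL_2(\mathbb Q_p)$ is attached to a Verma module. The main theorem of Schneider and Teitelbaum ([ST1] Thm. 6.1) says that if this module is simple, then the representation is topologically irreducible under $GL_2(\mathbb Z_p)$ and has an algebraically simple dual. They also point out that Morita's earlier passage from "local irreducibility" to irreducibility ([Mor]) is flawed.

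Their theorem was extended to other fields and groups in [Fro], [KS] and [OS1]. Orlik and Strauch extended it to simple highest weight modules, excluding certain small primes ([OS2], [OS3]; see [AH] for nonsplit groups). Geometric criteria are given in [Ard] and [AS]. Outside category $\mathcal O$, Orlik has treated some cuspidal modules for $GL_2$ ([Or1]) and Whittaker modules ([Or2]). Each of these results uses the particular shape of the module or of its support.

In this paper we prove a general form of Morita's principle, for an arbitrary group $G$. Let $\widehat U$ be the algebra of distributions supported at $1$. Let $S$ be a simple coadmissible $\widehat U$-module which is *small*, meaning that its Banach completions have finite length. To $S$ and a smooth representation $\pi$ of its stabilizer we attach a $G$-representation $\mathcal F(S,\pi)$. Our main result, Theorem 3.2, says that the closed invariant subspaces of $\mathcal F(S,\pi)$ correspond exactly to the subrepresentations of $\pi$. For compact $G$ we deduce a classification of the irreducible admissible representations whose dual contains a simple small module (Theorem 3.3).

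For reductive groups this applies to all holonomic $\mathfrak g$-modules, with no condition on $p$ or on the parameters of the module (Theorem 4.2). For highest weight modules, and for holonomic modules defined over a number field, absolute simplicity as a $\mathfrak g$-module already suffices (Theorem 5.3). The theorem of [ST1] is the case of a Verma module for $GL_2$.

One would like simplicity over $\mathfrak g$ to suffice always. We show that it does not. It fails for a module over $\mathfrak{sl}_2$, and it fails for a nonholonomic module defined over a number field (Theorem 6.1). We do not know whether smallness can be dropped from the main theorem.

The idea of decomposing a module into twists of its Banach completions comes from [Fro] and [OS2]. It is not clear that these completions are simple when $S$ is (see [Bod] §3). The new point is that a weaker property holds automatically for small modules and is enough. We rely on the affinoid versions of Quillen's lemma and Bernstein's inequality in [AW1], and on the localization theorem of [BB].

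## 1. Small modules

In this section we determine what the simplicity of a $\widehat U$-module implies for its Banach completions.

Let $o$ be the ring of integers of $K$, put $\mathfrak g=K\otimes_L\mathrm{Lie}(G)$, and put $U=U(\mathfrak g)$. Choose an $o$-lattice $\Lambda\subseteq\mathfrak g$ with $[\Lambda,\Lambda]\subseteq p\Lambda$. Let $U_n^\circ$ be the $o$-subalgebra of $U$ generated by $p^n\Lambda$, and let $U_n$ be the completion of $U$ with respect to this lattice. The $U_n$ are noetherian Banach algebras with flat transition maps, so $\widehat U=\varprojlim U_n$ is a Fréchet–Stein algebra ([AW2] §6). It does not depend on $\Lambda$. It is the subalgebra of entire power series in $D(G,K)$, dual to the space of germs of analytic functions at $1$ ([ST1] 2.4–2.6).

We use the following facts from [ST2] §3. A coadmissible $\widehat U$-module $S$ is the projective limit of the finitely generated $U_n$-modules $S_n=U_n\otimes_{\widehat U}S$. Its closed submodules correspond to the families of submodules $N_n\subseteq S_n$ with $U_nN_{n+1}=N_n$. Homomorphisms are continuous and finitely generated submodules are closed. In particular, topological and algebraic simplicity agree. If $S$ is simple and $S_n\ne0$, then $S\subseteq S_n$.

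Let $P$ be a $U$-module generated by a finitely generated $o$-submodule $P^\circ$. Then $\widehat P=\widehat U\otimes_UP$ is coadmissible, and $P_n$ is the completion of $P$ with respect to $P_n^\circ=U_n^\circ P^\circ$. Hence $\widehat P$ is the completion of $P$ with respect to all seminorms for which $\mathfrak g$ acts by bounded operators.

**Definition:** *A coadmissible $\widehat U$-module $S$ is called small if, for some choice of $\Lambda$, the $U_n$-module $S_n$ has finite length for all large $n$.*

**Lemma 1.1:** *The endomorphism algebra of a $U_n$-module of finite length is finite dimensional over $K$.*

Proof: (Compare [DS].) We may assume that the module is simple. Its endomorphisms then form a Banach division algebra, which is algebraic over $K$ by [AW1] §8. The elements of degree at most $r$ form a closed set, and by Baire's theorem this set has an interior point for some $r$. On each line the set is defined by polynomial equations, so it is the whole algebra. A maximal subfield therefore has degree at most $r$, and the assertion follows.

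**Proposition 1.2:** *Let $S$ and $S'$ be simple and small. For any $\Lambda$, any $m$, and all sufficiently large $n$ we have:*

*i. every submodule of $S_n$ generates either $0$ or all of $S_m$;*

*ii. for every $U_n$-linear map $S'_n\to S_n$, the induced map $S'_m\to S_m$ comes from a homomorphism $S'\to S$.*

Proof: The systems $(U_n)$ for two lattices interleave, so both assertions are independent of $\Lambda$. We may therefore assume that $S_n$ has finite length for all $n\ge m$, and that $S_m\neq 0$.

Let $\mathcal C_n$ be the category of finitely generated $U_n$-modules, modulo the Serre subcategory of those killed by $U_m\otimes_{U_n}-$. Base change gives exact faithful functors $\mathcal C_{n+1}\to\mathcal C_n$. The subobjects of $S_n$ in $\mathcal C_n$ are identified with the elements of
$$\mathcal L_n=\{U_mN\subseteq S_m:\ N\subseteq S_n\text{ a submodule}\}.$$
These sets decrease with $n$.

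i. We first show that $\bigcap_n\mathcal L_n=\{0,S_m\}$. Let $Q$ lie in the intersection, and let $Q^{(k)}$ be its preimage in $S_k$. Then $U_mQ^{(k)}=Q$. For fixed $n$ the submodules $U_nQ^{(k)}\subseteq S_n$ decrease with $k$, so they have a stationary value $N_n$. We have $U_nN_{n+1}=N_n$ and $N_m=Q$. Since $S$ is simple, $Q$ is $0$ or $S_m$.

The length of $S_n$ in $\mathcal C_n$ is nonincreasing, hence eventually constant. From then on simple subobjects remain simple under $\mathcal C_{n+1}\to\mathcal C_n$. So the socles of the objects $S_n$ give a decreasing sequence of nonzero submodules of $S_m$. Its stationary value lies in $\bigcap_n\mathcal L_n$ and must be $S_m$. Thus $S_n$ is semisimple in $\mathcal C_n$ for large $n$.

The algebras $\mathrm{End}_{\mathcal C_n}(S_n)$ form a decreasing sequence of subalgebras of $\mathrm{End}_{U_m}(S_m)$. It is stationary by Lemma 1.1. The image of an idempotent of the stationary algebra lies in $\bigcap_n\mathcal L_n$, so the idempotent is $0$ or $1$. Hence $S_n$ is simple in $\mathcal C_n$ for large $n$.

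ii. By part i, for large $n$ both $S_n$ and $S'_n$ are simple or zero in $\mathcal C_n$. So $\mathrm{Hom}_{\mathcal C_n}(S'_n,S_n)$ is zero or isomorphic to $\mathrm{End}_{\mathcal C_n}(S_n)$. Therefore the image of $\mathrm{Hom}(S'_n,S_n)$ in $\mathrm{Hom}(S'_m,S_m)$ is finite dimensional. As this holds for every $m$, the system $(\mathrm{Hom}(S'_n,S_n))_n$ satisfies the Mittag-Leffler condition. Its limit $\mathrm{Hom}(S',S)$ therefore maps onto the stationary images.

## 2. The representations attached to a simple module

In this section we fix a simple small module $S$ and a generator $v_0$ of it, and we construct $\mathcal F(S,\pi)$. The division algebra $E=\mathrm{End}(S)$ is finite dimensional by Lemma 1.1.

For large $n$ the sets $G_n=\exp(p^{n+2}\Lambda\cap\mathrm{Lie}(G))$ are compact open subgroups of $G$. The exponential series defines a locally analytic homomorphism $G_n\to U_n^\times$, written $x\mapsto\delta_x$. Conjugation by $\delta_x$ is $\mathrm{Ad}(x)$.

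For $g\in G$ let ${}^gS$ be the space $S$ with $u\in\widehat U$ acting as $\mathrm{Ad}(g^{-1})u$. It is again simple and small. We write ${}^gS_n$ for $({}^gS)_n$. For $x\in G_n$ the Banach spaces ${}^{xg}S_n$ and ${}^gS_n$ coincide, and the action of $\delta_x$ on the latter is an isomorphism of $U_n$-modules
$$\delta_x:{}^{xg}S_n\longrightarrow{}^gS_n.\tag{1}$$

Let $H=\{h\in G:{}^hS\cong S\}$. Let $\tilde H$ be the group of pairs $\tilde h=(h,\tau)$ with $\tau:{}^hS\to S$ an isomorphism. It is an extension of $H$ by $E^\times$.

**Lemma 2.1:** *Suppose that $S_m\ne0$. For all $h\in H$ close enough to $1$, the operator $\delta_h$ on $S_m$ preserves $S$, and $s(h)=(h,\delta_h|_S)$ lies in $\tilde H$.*

Proof: Take $n$ as in Prop. 1.2.ii with $S'=S$. Let $(h,\tau)\in\tilde H$ with $h\in G_n$. By (1), $\delta_h\tau^{-1}$ is an automorphism of $S_n$. On $S_m$ it agrees with some $e\in E^\times$, so $\delta_h=e\tau$ there.

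Thus $s$ splits the extension near $1$. Its germ does not depend on $m$ or $\Lambda$.

**Definition:** *A smooth $\tilde H$-module is an $E$-vector space $\pi$ with a $K$-linear action of $\tilde H$ extending that of $E^\times$, such that each vector is fixed by $s(h)$ for all $h$ near $1$.*

Simple smooth modules exist: take a simple quotient of the compact induction of $E$ from $E^\times s(H\cap G_n)$.

Locally analytic functions with values in $\pi$ are understood to take values locally in finite dimensional subspaces. The algebra $\widehat U$ acts on them by left invariant operators, with $\mathfrak x\in\mathrm{Lie}(G)$ acting as $f\mapsto\frac d{dt}f(\,\cdot\,\exp t\mathfrak x)|_{t=0}$.

**Definition:** *$\mathcal F(S,\pi)$ is the space of functions $\phi:G\to\mathrm{Hom}_K(S,\pi)$ such that:*

*1. the functions $\phi_v(g)=\phi(g)v$ are locally analytic, and $v\mapsto\phi_v$ is $\widehat U$-linear;*

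*2. $\phi(gh)=\tilde h^{-1}\circ\phi(g)\circ\tau$ for all $g\in G$ and $\tilde h=(h,\tau)\in\tilde H$;*

*3. $\phi$ vanishes outside $\Omega H$ for some compact open subset $\Omega\subseteq G$.*

*The group $G$ acts by left translation.*

For a finite dimensional subspace $\pi_0\subseteq\pi$, let $\mathcal F(\Omega,\pi_0)$ consist of those $\phi$ which vanish outside $\Omega H$ and satisfy $\phi(g)S\subseteq\pi_0$ for $g\in\Omega$. The map $\phi\mapsto\phi_{v_0}|_\Omega$ identifies it with a closed subspace of $C^{an}(\Omega,\pi_0)$. This subspace is cut out by the annihilator of $v_0$ and by condition 2 for $g,gh\in\Omega$. We give $\mathcal F(S,\pi)$ the locally convex inductive limit topology, which makes it a locally analytic $G$-representation.

We regard $\phi(g)$ as a map on ${}^gS$. The derived action is then
$$(\mathfrak x\phi)(g)=-\phi(g)\circ\mathfrak x.\tag{2}$$
We say that $\phi$ has *level $m$* at $g$ if $\phi(g)$ extends continuously to ${}^gS_m$ and
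$$\phi(xg)=\phi(g)\circ\delta_x\qquad\text{for }x\in G_m.\tag{3}$$
This holds for large $m$. Indeed, on $v_0$ formula (3) is the Taylor expansion of $\phi_{v_0}$, and it extends to $S$ by differentiation and continuity. Level $m$ at $g$ implies level $m$ on $G_mg$. So one $m$ serves for all points of a compact set.

**Lemma 2.2:** *Let $\ell:S\to\pi$ be continuous, $E$-linear and of finite rank. For large $n$ there is a unique $[\ell]_n\in\mathcal F(S,\pi)$ which vanishes outside $G_nH$ and equals $\ell\circ\delta_x$ at $x\in G_n$.*

Proof: The map $\ell$ extends to some $S_m$. Take $n\geq m$ so large that, for $h\in H\cap G_n$, the element $s(h)$ acts as $\delta_h$ on $S_m$ and trivially on $\ell(S)$. Then $x\mapsto\ell\circ\delta_x$ satisfies condition 1 on $G_n$, and condition 2 for $h\in H\cap G_n$. It extends uniquely to the open and closed set $G_nH$ by condition 2.

Any nonzero continuous linear form on $S$ gives an $E$-linear surjection $S\to\mathrm{Hom}_K(E,K)\cong E$. So the Lemma shows that every vector of $\pi$ has the form $\phi(1)v$.

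## 3. The irreducibility theorem

We keep the notation of the last section. The following density statement is the heart of the paper.

**Proposition 3.1:** *Let $\phi,\psi\in\mathcal F(S,\pi)$ satisfy $\psi(g)S\subseteq\phi(g)S$ for all $g\in G$. Then $\psi$ lies in the closure of $U\phi$.*

Proof: Choose $\mathcal F(\Omega,\pi_0)$ containing $\phi$. It also contains $\psi$ and $U\phi$. Choose $m$ such that $G_m\Omega=\Omega$ and $\phi,\psi$ have level $m$ on $\Omega$.

*Step 1. There is an $l\ge m$ with the following property. For all $g,g'\in\Omega$ and every $U_l$-linear map $f:{}^{g'}S_l\to{}^gS_l$ there is an $a\in\mathrm{End}_K(\pi)$ with*
$$\phi(g)f=a\phi(g'),\qquad\psi(g)f=a\psi(g').$$

For one pair $(g,g')$ choose $l$ by Prop. 1.2.ii. At level $m$ the map $f$ then comes from some $\tau:{}^{g'}S\to{}^gS$. If $\tau=0$ take $a=0$. Otherwise $(g^{-1}g',\tau)$ lies in $\tilde H$, and its action on $\pi$ is the required $a$. By (1) and (3) the same $l$ works for all pairs in $G_lg\times G_lg'$, and so does any larger $l$. The claim follows from the compactness of $\Omega\times\Omega$.

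*Step 2. There is an $n\ge l$ such that, for all $g\in\Omega$, every submodule of ${}^gS_n$ generates $0$ or all of ${}^gS_l$.*

This follows in the same way from Prop. 1.2.i, formula (1) and compactness.

*Step 3.* Let $\mu$ be a continuous linear form on $C^{an}(\Omega,\pi_0)$ which vanishes on $U\phi$. By the Hahn–Banach theorem it suffices to show that $\mu(\psi)=0$. Decomposing $\Omega$ into cosets of $G_n$, we write
$$\mu(F)=\sum_{i\in I}\int_{G_n}e_i(F(xg_i))\,d\mu_i(x).$$
Here $I$ is finite, $g_i\in\Omega$, $\mu_i\in D(G_n,K)$, and the $e_i$ are linear forms on $\pi$. Using [ST1] Thm. 2.2, put
$$z_i=\int_{G_n}\delta_xv_0\,d\mu_i(x)\in{}^{g_i}S_n,\qquad z=(z_i)_{i\in I}.$$
Consider the continuous linear forms $\Phi=\sum_ie_i\phi(g_i)$ and $\Psi=\sum_ie_i\psi(g_i)$ on $\bigoplus_i{}^{g_i}S_l$. By (3) we have $\mu(\psi)=\Psi(z)$. By (2) and (3), $\Phi$ vanishes on $Uz$, and hence on $U_lz$.

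Modulo the modules killed by $U_l\otimes_{U_n}-$, each ${}^{g_i}S_n$ is simple or zero by Step 2. In this quotient category $U_nz$ therefore has a complement of the form $\bigoplus_{i\in J}{}^{g_i}S_n$. By flatness, $U_lz$ is the graph of a map
$$(f_{ij}):\bigoplus_{j\notin J}{}^{g_j}S_l\longrightarrow\bigoplus_{i\in J}{}^{g_i}S_l.$$

Let $a_{ij}$ be attached to $f_{ij}$ by Step 1, and put $e_j'=e_j+\sum_{i\in J}e_ia_{ij}$. For $v\in{}^{g_j}S_l$, the values of $\Phi$ and $\Psi$ on $v+\sum_if_{ij}v$ are $e'_j(\phi(g_j)v)$ and $e'_j(\psi(g_j)v)$. The first value is always zero. So $e'_j$ kills $\phi(g_j)S$, and therefore also $\psi(g_j)S$. Hence $\Psi$ vanishes on $U_lz$, and $\mu(\psi)=0$.

**Theorem 3.2:** *Let $G$ be any locally $L$-analytic group, $S$ a simple small $\widehat U$-module, and $\pi$ a smooth $\tilde H$-module. Then $\pi_1\mapsto\mathcal F(S,\pi_1)$ is a bijection from the submodules of $\pi$ to the closed $G$-invariant subspaces of $\mathcal F(S,\pi)$. In particular, $\mathcal F(S,\pi)$ is topologically irreducible if and only if $\pi$ is simple.*

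Proof: The subspaces $\mathcal F(S,\pi_1)$ are closed. They determine $\pi_1$ by the remark after Lemma 2.2.

Let $W$ be closed and invariant, hence also $U$-stable. Put $\pi_1=\sum_{\phi\in W}\phi(1)S$. This space contains $\phi(g)S$ for all $\phi\in W$ and $g\in G$. So it is $\tilde H$-stable, and $W\subseteq\mathcal F(S,\pi_1)$.

Conversely let $\psi\in\mathcal F(S,\pi_1)$. Choose an $E$-basis of $\pi_1$ each of whose members lies in $\phi(1)S$ for some $\phi\in W$. Expanding in this basis gives $\psi(1)=\ell_1+\dots+\ell_r$, where the $\ell_j$ are continuous and $E$-linear, and $\ell_j(S)\subseteq\phi_j(1)S$ with $\phi_j\in W$. For large $n$, formula (3) gives $\phi_j(x)S=\phi_j(1)S$ for $x\in G_n$. So Prop. 3.1 shows that $[\ell_j]_n\in W$. The sum of these elements is the product of $\psi$ with the characteristic function of $G_nH$.

By translation, every $g\in G$ lies in a set $gG_nH$ such that the part of $\psi$ on this set belongs to $W$. Finitely many such sets cover the support of $\psi$. We may make them disjoint, because by Prop. 3.1 the space $W$ is stable under multiplication by characteristic functions of open and closed right $H$-invariant sets. Hence $\psi\in W$.

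From now on admissibility is meant in the sense of [ST2].

**Theorem 3.3:** *Let $G$ be compact. Consider the pairs $(S,\pi)$ with $S$ simple and small and $\pi$ a simple smooth $\tilde H$-module.*

*i. $\mathcal F(S,\pi)$ is admissible, and its dual is an algebraically simple $D(G,K)$-module.*

*ii. The map $(S,\pi)\mapsto\mathcal F(S,\pi)$ is a bijection from the $G$-conjugacy classes of such pairs to the isomorphism classes of topologically irreducible admissible representations $V$ whose dual $V'$ contains a simple small $\widehat U$-module.*

Proof: i. Since $H\cap G_n$ has finite index in $H$, the module $\pi$ is finite dimensional. So $\mathcal F(S,\pi)$ is a closed subrepresentation of $C^{an}(G,\pi)$ and is admissible. Its dual is topologically simple by Theorem 3.2, hence simple by [ST2] §3.

ii. Evaluation at $1$, followed by a nonzero linear form on $\pi$, embeds $S$ into $\mathcal F(S,\pi)'$. Conjugate pairs give isomorphic representations by right translation.

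Suppose that $\mathcal F(S,\pi)\cong\mathcal F(S',\pi')$, and assume first that $S'$ is not a twist of $S$. View the elements of the direct sum as functions on two disjoint copies of $G$. The proof of Prop. 3.1 applies unchanged, with $a=0$ in Step 1 for points in different copies. So with $(\phi,\phi')$ the graph of the isomorphism contains $(0,\phi')$, which is absurd. We may therefore assume that $S'=S$. By Theorem 3.2 the graph then comes from a submodule of $\pi\oplus\pi'$, which must be the graph of an isomorphism.

Finally let $V$ be as in the statement. The group $\tilde H$ acts on the nonzero space $\mathrm{Hom}_{\widehat U}(S,V')$ by $\iota\mapsto h\iota\tau^{-1}$. Fix $\iota$ and $0\ne w\in V$, and put $\ell_g(v)=\langle g\iota v,w\rangle$. By Taylor expansion and compactness there is an $n$ such that all $\ell_g$ extend to $S_n$ and $\ell_{gx}=\ell_g\delta_x$ for $x\in G_n$. Since $Gw$ spans a dense subspace, Lemma 2.1 shows that $s(h)$ fixes $\iota$ for $h$ near $1$.

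Hence $\mathrm{Hom}_{\widehat U}(S,V')$ contains a finite dimensional simple $\tilde H$-stable subspace. Its dual $\pi$ is a simple smooth $\tilde H$-module. The formula $\phi_w(g)(v)(\iota)=\langle g\iota v,w\rangle$ defines a nonzero continuous $G$-map $V\to\mathcal F(S,\pi)$. As a map between irreducible admissible representations it is an isomorphism.

## 4. Holonomic modules

In this section we show that holonomic modules have small completions. Here and in the next section $G$ is open in $\mathbf G(L)$, where $\mathbf G$ is a connected reductive group over $L$ which splits over $K$.

Let $X$ be the flag variety of $\mathbf G_K$, of dimension $d$. Let $\mathcal D$ be the sheaf of twisted differential operators for a $K$-rational weight which is dominant in the sense of [BB]. The weight need not be regular. We use the following results of [BB] (see also [HTT] Chap. 11).

(a) The map $U\to\Gamma(X,\mathcal D)$ is surjective, and $\Gamma(X,-)$ is exact on quasicoherent $\mathcal D$-modules. Every simple $\Gamma(X,\mathcal D)$-module is the space of sections of a unique simple $\mathcal D$-module.

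(b) Let $\mathcal L$ be an ample equivariant line bundle and $(e_a)$ a basis of $\Gamma(X,\mathcal L)$. For any quasicoherent $\mathcal D$-module $\mathcal P$, the map
$$\mathcal P\to\Gamma(X,\mathcal L)^*\otimes(\mathcal L\otimes\mathcal P),\qquad v\mapsto\sum_a e_a^*\otimes e_av,$$
has a $K$-linear retraction which is functorial in $\mathcal P$.

**Definition:** *A $\mathfrak g$-module is called holonomic if it has the form $P=\Gamma(X,\mathcal P)$ for some such $\mathcal D$ and a holonomic $\mathcal D$-module $\mathcal P$.*

We may and will assume that $P$ generates $\mathcal P$. After a finite extension of $K$, simple highest weight, Whittaker and Harish-Chandra modules are holonomic, and so is every simple $\mathfrak{gl}_2$-module.

Choose a split model $\mathbf G_o$ over $o$, with flag scheme $X_o$, and put $\Lambda=p\,\mathrm{Lie}(\mathbf G_o)$. Let $\mathcal L$ be the anticanonical bundle, and let $R=\bigoplus_kR_k$ with $R_k=\Gamma(X_o,\mathcal L^k)$. The nonvanishing loci of the extremal weight vectors $s_w\in R_1$ are the Weyl translates of the big cell. They cover $X_o$, and each has coordinate ring $o[x]=o[x_1,\dots,x_d]$. Let $X_w$ be the generic fibre of such a cell. Then $\mathcal D(X_w)$ is a Weyl algebra.

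Let $n$ be large. Then $o[x]$ and $p^n\Lambda$ generate the subring $o[x,p^{n+1}\partial]$ of $\mathcal D(X_w)$. Let $\mathcal P_{w,n}$ be the completion of $\mathcal P(X_w)$ with respect to the lattice $\mathcal P^\circ_{w,n}=o[x]P_n^\circ$. It is finitely generated over the noetherian Banach algebra $K\langle x,p^{n+1}\partial\rangle$. For a submodule $N\subseteq P_n$ let $N_w$ be the closure of $\mathcal O(X_w)N$ in $\mathcal P_{w,n}$.

**Lemma 4.1:** *A submodule $N\subseteq P_n$ is determined by the family $(N_w)_w$.*

Proof: It suffices to show that $N\subseteq N'$ and $N_w=N'_w$ for all $w$ imply $N=N'$.

Let $\Theta_k$ be the $p$-adic completion of $R_kP_n^\circ\subseteq\Gamma(X,\mathcal L^k\otimes\mathcal P)$. It is finitely generated over the unit ball of $U_n$. Put $\Theta=\bigoplus_k\Theta_k$ and, taking intersections in $\Theta[1/p]$,
$$T=(\Theta\cap RN')/(\Theta\cap RN).$$
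On $\Theta/p\Theta$ the elements of $R$ and of $p^n\Lambda$ commute. They make it a finitely generated graded module over a commutative noetherian ring, with $p^n\Lambda$ in degree $0$. The module $T/pT$ is a subquotient, hence also finitely generated.

The degree zero part of $\Theta[1/s_w]$ has no $p$-torsion and agrees with $\mathcal P_{w,n}^\circ$ modulo every power of $p$. Let $\gamma\in\Theta_k\cap R_kN'$. Then $s_w^{-k}\gamma$ lies in $N'_w=N_w$, so it is congruent modulo $p$ to an element of $\mathcal O(X_w)N$. Clearing denominators gives $s_w^j\gamma\in RN+p\Theta$ for some $j$. Thus every $s_w$ is locally nilpotent on $T/pT$.

Since the $s_w$ have no common zero on $X_o$, it follows that $T_k=pT_k$ for large $k$. Nakayama's lemma gives $T_k=0$, that is, $R_kN=R_kN'$.

Now apply (b) to $\mathcal L^k$. We obtain functorial maps $\rho_a:\Gamma(X,\mathcal L^k\otimes\mathcal P)\to P$ with $v=\sum_a\rho_a(e_av)$. For $e\in R_k$ the map $v\mapsto\rho_a(ev)$ is an endomorphism of the functor $\Gamma(X,-)=\mathrm{Hom}(\mathcal D,-)$. By (a) it is the action of an element of $U$. So $\rho_a$ extends continuously to $\Theta_k[1/p]\to P_n$ and maps $R_kN$ into $N$. For $v\in N'$ we conclude that $v=\sum_a\rho_a(e_av)\in N$.

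**Theorem 4.2:** *If $P$ is holonomic then $\widehat P$ is small and of finite length. Consequently Theorem 3.2 applies to every composition factor of $\widehat P$. If $G$ is compact, every topologically irreducible admissible representation $V$ with $\mathrm{Hom}_{\mathfrak g}(P,V')\ne0$ is isomorphic to $\mathcal F(S,\pi)$ for one of these factors $S$ and some simple $\pi$.*

Proof: We bound the length of $\mathcal P_{w,n}$ by a multiplicity argument as in [Rei]. Let $c_w$ be the multiplicity of $\mathcal P(X_w)$ for the Bernstein filtration.

The reduction of $\mathcal P^\circ_{w,n}$ modulo the maximal ideal of $o$ is finitely generated over a polynomial ring in $2d$ variables. Each step of its degree filtration is a quotient of a lattice in the corresponding step of the Bernstein filtration. So it has dimension at most $d$, and its multiplicity in dimension $d$ is at most $c_w$.

A chain of submodules of $\mathcal P_{w,n}$ induces a filtration of this reduction, whose graded pieces are the reductions of the subquotients. The reduction of a nonzero finitely generated $K\langle x,p^{n+1}\partial\rangle$-module has dimension at least $d$ ([AW1] §7). Hence $\mathcal P_{w,n}$ has length at most $c_w$.

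By Lemma 4.1 the length of $P_n$ is at most $\sum_wc_w$ for all large $n$. The same bound then holds for $\widehat P$. Finally, a nonzero map $P\to V'$ extends to $\widehat P$, and its image contains a composition factor of $\widehat P$ as a submodule. Now apply the proof of Theorem 3.3.ii.

## 5. Highest weight modules and modules over number fields

In this section we give two cases in which $\widehat M$ is simple and $\tilde H$ can be computed from the $\mathfrak g$-module $M$. We begin with a holonomic module $Q$ over the Weyl algebra $A=K[x_1,\dots,x_d,\partial_1,\dots,\partial_d]$. A seminorm on a module will be called *good* if each element of the algebra acts by a bounded operator.

**Lemma 5.1:** *After a linear symplectic change of generators, $Q$ is free of finite rank over $K[x]$. The resulting Gauss norms are cofinal among the good seminorms, and every submodule of $Q$ is closed for each of them.*

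Proof: For the Bernstein filtration the characteristic variety of $Q$ is a cone of dimension at most $d$. The Lagrangian subspaces containing a given line have codimension $d$ in the Lagrangian Grassmannian. So a general Lagrangian meets the cone only in $0$. Taking it to be $\{x=0\}$ makes $Q$ finitely generated over $K[x]$.

A finitely generated $K[x]$-module with connection is projective, hence free. This applies also to quotients of $Q$, so submodules are direct summands over $K[x]$ and are closed. The Gauss norms are good. A good seminorm for which the $x_i$ have operator norm at most $r$ is dominated by the Gauss norm of radius $r$.

Consider the following condition on $Q$.

$(*)$ Every derivation of the field $K$ extends to a derivation of the ring $A$ together with a compatible derivation of $Q$.

The $K$-linear derivations of $A$ are inner. So under $(*)$ we can arrange that the derivation of $Q$ commutes with any chosen system of generators $x_i,\partial_i$. In particular $(*)$ passes to direct sums.

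**Lemma 5.2:** *Assume $(*)$. For large $r\in|K^\times|$, every closed submodule $N$ of the completion of $Q$ for the Gauss norm of radius $r$ is the closure of a submodule of $Q$.*

Proof: Let $\mathcal T$ be the Tate algebra of the polydisc of radius $r$. Then $N$ is a subconnection of $\mathcal T\otimes_{K[x]}Q$, hence a direct summand over $\mathcal T$. It suffices to show that the ratios of its Plücker coordinates lie in $K(x)$. For then $N\cap Q$ has the same rank as $N$ and generates it.

*The exponents.* Put $F=K(t_1,\dots,t_d)$ and restrict $Q$ to the generic line $x_i=t_iz$. By the Turrittin–Levelt theorem there is a basis over $\bar F((1/y))$, for a suitable root $y=z^{1/e}$, in which $y\,d/dy$ acts with a block diagonal matrix $C$. Each block is the sum of a scalar $q+\alpha$ and a constant nilpotent matrix, where $q\in y\bar F[y]$ and $\alpha\in\bar F$. We may assume that two blocks with the same $q$ have exponents $\alpha$ which are incongruent modulo $\mathbb Z$.

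Let $\theta$ be one of the $\partial/\partial t_i$, or a derivation of $K$ extended by $\theta t_i=0$. It lifts to an operator on the restricted module which commutes with the connection. In the first case take $\partial/\partial t_i+z\partial_i$, and in the second use $(*)$. If $B$ is the matrix of the lift, then
$$\theta(C)=y\,dB/dy+[C,B].$$
The constant term of the trace on a diagonal block gives $\theta(\alpha)=0$. As this holds for all $\theta$, the exponents are algebraic numbers.

*Convergence.* Give $F$ the Gauss norm, and let $\tilde F$ be the completed algebraic closure of its completion. For a system with convergent coefficients and algebraic exponents, the formal transformation to Turrittin form converges $p$-adically ([Cla], [Bal]). So for large $r$ our basis is defined on $|y|\ge\rho=r^{1/e}$ and is meromorphic at infinity.

Let $\mathcal R$ be the affinoid algebra of the circle $|y|=\rho$ over $\tilde F$. We claim that $\mathcal R\otimes N$ is spanned by vectors which are constant in this basis.

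A unit $u\in\mathcal R$ satisfies $|yu'/u|\le1$, and $yu'/u$ can be constant only if it is an integer. So for large $r$ the rank one connections belonging to different blocks are not isomorphic over $\mathcal R$. Hence $\mathcal R\otimes N$ is the sum of its intersections with the blocks. After a twist, a block has a constant nilpotent matrix. Any nonzero subconnection of it contains a nonzero horizontal vector, and Laurent expansion shows that this vector is constant. The claim follows by induction on the rank.

*Rationality.* Let $a/b$, with $a,b\in\mathcal T$, be a ratio of Plücker coordinates. By the claim, $a(tz)/b(tz)$ extends from $|y|\le\rho$ to a meromorphic function on the projective line. It is therefore rational in $y$. As it also lies in $F((z))$, it lies in $F(z)$. Write $f_1\,a(tz)=f_2\,b(tz)$ with $f_1,f_2\in K[t,z]$ and $f_1\ne0$. Taking a homogeneous component for the grading $\deg t_i=1$, $\deg z=-1$ shows that $a/b\in K(x)$.

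We say that $M$ is *defined over a number field* if $M=K\otimes_kM_k$, where $k\subseteq K$ is a number field and $M_k$ is a module over the Lie algebra of a split $k$-form of $\mathbf G_K$.

**Theorem 5.3:** *Let $M$ be an absolutely simple $\mathfrak g$-module. Assume that $M$ is a highest weight module, or that it is holonomic and defined over a number field. Then $\widehat M$ is simple and small, and $\tilde H$ is the group of pairs $(h,\tau)$ with $h\in G$ and $\tau:{}^hM\to M$ an isomorphism of $\mathfrak g$-modules.*

*Hence $\mathcal F(\widehat M,\pi)$ is topologically irreducible for every simple smooth $\tilde H$-module $\pi$. If $G$ is compact, its dual is an algebraically simple $D(G,K)$-module.*

Proof: In both cases $M$ is holonomic, so $\widehat M$ is small. Let $g\in G$ and $P=M\oplus{}^gM$. We show that $M$ embeds into $\widehat M$, and that every closed submodule $N\subseteq\widehat P$ is the closure of a submodule of $P$. Applying this to submodules of $\widehat M$ and to graphs of isomorphisms proves the first assertion. The rest follows from Section 3.

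*Highest weight modules.* We use the weight argument of [Fe] (compare [Sch]). Two Borel subalgebras of $\mathfrak g$ contain a common split Cartan subalgebra $\mathfrak t$. So $P$ is a sum of finite dimensional $\mathfrak t$-weight spaces, with weights in a compact subset $\Sigma\subseteq\mathfrak t^*$.

Take $\Lambda$ compatible with the root decomposition, and let $P^\circ$ be spanned by the two highest weight vectors. For large $n$, the space $P_n$ is the completed orthogonal sum of the weight spaces. Polynomials are dense in the continuous functions on $\Sigma$. So a submodule of $P_n$ is stable under the characteristic functions of compact open subsets of $\Sigma$, and in the limit under the projections to the weight spaces. It is therefore the closure of its intersection with $P$, which proves the claim.

*Modules over a number field.* Write $M=\Gamma(X,\mathcal M)$ with $\mathcal M$ simple and holonomic. After enlarging $k$, the sheaf $\mathcal D$ is defined over $k$. The simple sheaf with sections $M_k$ has endomorphism ring $k$, so it remains simple over $K$ and is a $k$-form of $\mathcal M$.

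Every derivation of $K$ kills $k$. It therefore acts compatibly on the sections of $\mathcal D$ and $\mathcal M$ over any open set. Hence $(*)$ holds for $\mathcal M(X_w)$ and $\mathcal M(g^{-1}X_w)$, and so for $\mathcal P(X_w)$, where $\mathcal P=\mathcal M\oplus g_*\mathcal M$. Also $M$ embeds into some $\mathcal M(X_w)$. By Lemma 5.1 it carries a good norm, so it embeds into $\widehat M$.

For an affine open $Y\subseteq X$ and a good seminorm on $\mathcal P(Y)$, the restriction map extends continuously from $P$ to $\widehat P$, with values in the completion. By Lemmas 5.1 and 5.2 there is a submodule $Q_w\subseteq\mathcal P(X_w)$ which has the same closure as $\mathcal O(X_w)N$ for every good seminorm.

Let $Y=X_w\cap X_{w'}$, and embed $Y$ as a hypersurface in $\mathbb A^{d+1}$. By Kashiwara's equivalence $\mathcal P(Y)$ is a subspace of a holonomic module over a Weyl algebra. Each element of $\mathcal D(Y)$ acts through an element of that algebra, and the submodules correspond under intersection. So Lemma 5.1 gives a good norm on $\mathcal P(Y)$ for which all submodules are closed. For this norm $\mathcal O(Y)Q_w$ and $\mathcal O(Y)Q_{w'}$ both have the same closure as $\mathcal O(Y)N$. Hence they are equal.

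The $Q_w$ thus glue to a submodule $\mathcal Q\subseteq\mathcal P$. It is a direct summand, so it is generated by $Q=\Gamma(X,\mathcal Q)$. Lemma 4.1 gives $N_n=Q_n$ for all large $n$.

**Remark:** Let $B$ be the group of $L$-points of a Borel subgroup, and let $\chi$ be a locally analytic character of $B$. Suppose that $M=U\otimes_{U(\mathfrak b)}\chi^{-1}$ is simple. Then $\mathfrak b$ is the set of elements acting locally finitely on $M$, so $H=G\cap B$. The action of $B$ on $M$ splits $\tilde H$, and $\phi\mapsto\phi_{1\otimes1}$ identifies $\mathcal F(\widehat M,K)$ with the compactly supported induction of $\chi$ from $H$ to $G$.

For $GL_2(\mathbb Q_p)$ the module $M$ is simple exactly when $c(\chi)\notin-\mathbb N_0$, in the notation of [ST1]. Taking $G=GL_2(\mathbb Z_p)$ gives [ST1] Thm. 6.1. Other simple highest weight modules give the representations of [OS2] and [OS3].

## 6. Two counterexamples

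In this section we show that Theorem 5.3 does not extend to all absolutely simple modules. If ${}^gM\not\cong M$ for all $g\ne1$ in a compact group $G$, such an extension would say that $\mathrm{Hom}_{\mathfrak g}(M,C^{an}(G,K))$ is topologically irreducible.

**Theorem 6.1:** *For every $p$ there are a field $K$, a compact open subgroup $G\subseteq SL_{d+1}(\mathbb Q_p)$, and an absolutely simple $\mathfrak g$-module $M$ such that ${}^gM\not\cong M$ for all $1\ne g\in G$, but $\mathrm{Hom}_{\mathfrak g}(M,C^{an}(G,K))$ is topologically reducible. One can arrange either of the following:*

*i. $d=1$ and $M$ is holonomic;*

*ii. $M$ is defined over a number field.*

Proof: It suffices to find an absolutely simple $M$ such that $\widehat M$ has a closed submodule $N\neq0,\widehat M$, and such that the associated variety of $M$ is not $SL_{d+1}$-invariant.

Indeed, the solutions which vanish on $N$ form a closed invariant subspace. For large $n$, any continuous linear form $\ell$ on $M_n$ gives a solution $x\mapsto\ell\circ\delta_x$ supported on $G_n$. By the Hahn–Banach theorem the subspace is therefore nonzero and proper.

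To make the stabilizer trivial, let $\mathbf H\ne SL_{d+1}$ be the stabilizer of the associated variety. For some $r$, any $r$ conjugates of $\mathbf H$ in general position have finite intersection. Choose an extension $K'/K$ of degree $r$, and an element $\gamma\in SL_{d+1}(K')$ whose $r$ Galois conjugates are in general position. Our fields will be finite over $\mathbb Q_p$ or over its completed maximal unramified extension, so by density $\gamma$ can be taken with algebraic entries. The stabilizer of ${}^\gamma(K'\otimes M)$ in $SL_{d+1}(\mathbb Q_p)$ lies in all Galois conjugates of $\gamma\mathbf H\gamma^{-1}$. It is thus finite, and we take $G$ torsion free.

Both modules will be restrictions of modules over the Weyl algebra $A$. Put $\epsilon=\sum_ix_i\partial_i$. The elements $x_i$ and $(\epsilon+\frac12)\partial_i$ generate a Lie algebra $\mathfrak g\cong\mathfrak{sl}_{d+1}$; this is the Fourier transform of the action by twisted vector fields on $\mathbb P^d$. The image of $U$ in $A$ contains all $x_i$ and all $x_i\partial_j$.

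i. Let $d=1$. Define $k_0=1$ and $k_{i+1}=p^{2k_i}$, and consider the $p$-adic Liouville numbers
$$a=\sum_{i\ \mathrm{even}}p^{k_i},\qquad b=\sum_{i\ \mathrm{odd}}p^{k_i}.$$
None of $a$, $b$, $a+b$ is rational. Put
$$M=A/A\big(\partial^3-(\epsilon-3a)(\epsilon-3b)\big).$$
This is a connection of rank $3$ on the affine line.

If it were reducible over $\bar K$, the operator or its adjoint would have a nonzero solution $fe^q$ with polynomials $f,q$. For the operator itself, comparison of leading terms at infinity gives either $q'=0$ and $\deg f\in\{3a,3b\}$, or $q'=x^2$ and $\deg f=-3a-3b-3$. This is impossible. After $x\mapsto-x$ the adjoint has the same form, with $3a,3b$ replaced by $-1-3a,-1-3b$. So $M$ is absolutely simple over $A$.

A nonzero $\mathfrak g$-submodule $M_1$ is stable under $x$ and $x\partial$. Hence $M_1[1/x]=M[1/x]$, and $M/M_1$ is finite dimensional. But the infinitesimal character is that of $K[x]$, which has lowest weight $\frac12$. So $M_1=M$, and $M$ is absolutely simple over $\mathfrak g$. Its associated variety has dimension one and is not invariant.

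The differential equation has the solution
$$u=\sum_{n\ge0}\frac{9^n}{(3n)!}\prod_{0\le j<n}(j-a)(j-b)\;x^{3n}.$$
If $2p^{k_i}\le n<2p^{k_{i+1}}$, then one factor of the product has valuation $k_{i+2}>n^2/4$. So $u$ is entire. Now $\widehat M$ is free of rank $3$ over the ring of entire functions, and $u$ defines a nonzero map from $\widehat M$ to this ring. Its kernel is a nonzero proper closed submodule.

ii. We use the following consequence of the Čerednik–Drinfeld uniformization, due to Faltings (see [IS] §5). There are a smooth projective curve over a number field $k$ and a connection $\mathcal E$ of rank two on it, with this property. Over a suitable $K$ the curve is $\Delta\backslash\mathcal H$, where $\mathcal H$ is the $p$-adic upper half plane and $\Delta\subseteq SL_2(\mathbb Q_p)$ is discrete, cocompact and torsion free. Moreover $\mathcal E^{an}$ is the quotient of the trivial connection $\mathcal O_{\mathcal H}^2$ by the standard action of $\Delta$. One takes a Shimura curve and a summand of the de Rham cohomology of its universal abelian surface. We enlarge $k$ and $K$ finitely when needed.

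*A foliation.* Choose an affine open part of the curve on which $\mathcal E$ is free, with an étale coordinate $t$ having exactly one zero. Let $C$ be the complement of this zero. Let $Y\cong C\times SL_2$ be the variety of bases of $\mathcal E|_C$ with a fixed horizontal determinant. Its tangent bundle is freely generated by the horizontal lift $\xi$ of $d/dt$ and by $\mathfrak s=\mathfrak{sl}_2$, and $\xi$ commutes with $\mathfrak s$.

We have $Y^{an}=\Delta\backslash(\mathcal H'\times SL_2^{an})$, where $\mathcal H'$ is the connected preimage of $C$. The leaves of $\xi$ are the images of the sets $\mathcal H'\times\{g\}$. They are closed analytic subsets because $\Delta$ is discrete. They are Zariski dense because $\Delta$ is.

An element of a proper $\xi$-stable ideal of $\mathcal O(Y)$ vanishes on a whole leaf, and is therefore zero. It follows that $\xi$ kills only the constants. It also follows, by choosing an element with the fewest nonzero coordinates, that every nonzero $\xi$-stable submodule of $\mathcal O(Y)^r$ contains a nonzero constant vector.

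*A simple module.* The construction follows an idea of Coutinho ([Cou]). Put $f=\mathrm{tr}/t$, where $\mathrm{tr}$ is the trace on the factor $SL_2$. For $0\ne\eta\in\mathfrak s$ the function $\eta(f)$ has a simple pole along $t=0$. No element of $\xi\mathcal O(Y)$ has a simple pole there, so $\eta(f)\notin\xi\mathcal O(Y)$.

We claim that the right module $\mathcal D(Y)/(\xi+f)\mathcal D(Y)$ is absolutely simple. Its submodules are the right ideals of $\mathcal O(Y)\otimes U(\mathfrak s)$ which are stable under $[\xi+f,-]$. In a nonzero one, let $j$ be the least order of a nonzero element. By the above, some element $u$ of order $j$ has a constant symbol $\sigma\in\mathrm{Sym}^j\mathfrak s$. Then $[\xi+f,u]$ has order less than $j$, so it vanishes. For a basis $(\eta_i)$ of $\mathfrak s$, its symbol of order $j-1$ shows that
$$\sum_i\eta_i(f)\,\frac{\partial\sigma}{\partial\eta_i}\ \in\ \xi\mathcal O(Y)\otimes\mathrm{Sym}^{j-1}\mathfrak s.$$
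For $j>0$ this contradicts the choice of $f$. So $j=0$, and the ideal contains $1$.

Embed $Y$ over $k$ as a closed subvariety of $\mathbb A^d$, with $x_1=t$ and $x_d=1$ on $Y$. Let $I$ be its ideal, and extend $\xi$ and $f$ to $\mathbb A^d$. By Kashiwara's equivalence
$$M=A/(IA+(\xi+f)A)$$
is an absolutely simple right $A$-module. We make it a left module by transposition. The element $x_d$ is locally unipotent on $M$. So a $\mathfrak g$-submodule is stable under $x_d^{-1}$, and hence under all $\partial_j$. Thus $M$ is absolutely simple over $\mathfrak g$. Its associated variety is nonzero and lies in the hyperplane defined by $x_d\in\mathfrak g$, so it is not invariant.

*The completion.* For $y\in Y(K)$ let $u_y$ be the local solution of $\xi u_y=fu_y$ on the leaf through $y$, with $u_y(y)=1$. For $a\in A$ define, by a residue on this leaf,
$$\ell_y(a)=\mathrm{res}_y\Big(a\Big(\frac1{x_1-t(y)}\Big)\,u_y\,dt\Big).$$
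This form vanishes on $IA$. It vanishes on $(\xi+f)A$ because exact forms have no residue. The residue is bounded by a constant times the norm of $a(1/(x_1-t(y)))$ on an affinoid $\{|x_1-t(y)|=r_1,\ |x_i|\le r_2\}$. The functions on this affinoid form a Banach $A$-module. So $\ell_y$ extends continuously to $\widehat M$.

Take $y_0,y_1\in Y(K)$ on different leaves. The leaves are closed, so by Kiehl's Theorem A there is an entire function $F$ on $\mathbb A^d$ which vanishes on the leaf through $y_0$ and has $F(y_1)=1$. Since the $x_i$ lie in $\mathfrak g$, the function $F$ defines an element $z\in\widehat M$. We have $\ell_{y_1}(z)=1$. On the other hand $\ell_{y_0}$ vanishes on $Uz$, while $\ell_{y_0}(1)=1$. So the closure of $Uz$ is a nonzero proper submodule of $\widehat M$.
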